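\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Terminal varieties with large complement index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\P{\text{\bf P}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

Reid's general elephant principle predicts that terminal varieties
with enough anticanonical positivity have mildly singular anticanonical
divisors. We measure how badly this fails in high dimensions.
We construct terminal Fano varieties, isolated terminal singularities,
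and terminal flipping contractions of dimension $n$ on which $|-NK|$
gives no log canonical boundary until $N$ reaches $2^{2^{n-O(1)}}$.
This is the rate of growth conjectured to be the worst possible
for klt Fano varieties.

An {\it $N$-complement} of a klt variety or germ $X$ is an effective
$\Q$-divisor $B$ such that $(X,B)$ is log canonical (lc)
and $N(K_X+B)\sim 0$. We call the least $N$ for which one exists
the {\it complement index} $c(X)$. Birkar proved Shokurov's conjecture
that $c(X)$ is bounded in terms of the dimension, for klt Fano varieties,
for klt singularities, and near a fiber of a Fano type contraction
\cite[Theorems 1.1 and 1.8]{Birkar}. The problem is to find the size
of the bound. For varieties of Fano type of dimension $n$, Moraga
conjectured that $c(X)\leq (2s_n-3)(s_n-1)$, where $s_n$ is Sylvester's
sequence \cite[Conjecture 4.1]{Moraga}. That number is about $2s_{n+1}$.
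Totaro's klt Fano varieties come within a constant factor of it
in even dimensions \cite[Theorem 8.1]{Totaro}.

There was reason to hope for much better bounds in the terminal case.
In dimension 3, terminal singularities have 1-complements by Reid
\cite[section 6]{Reid}, and so do terminal flipping contractions
with irreducible exceptional curve, by Koll\'ar and Mori
\cite[Theorem 1.7]{KM}. Terminal Fano 3-folds can have bad anticanonical
divisors \cite{Sano}, or none at all. In high dimensions, the best
lower bound that we know of for terminal Fano varieties is due
to Esser, Totaro, and Wang. They found examples with $H^0(X,-NK_X)=0$
for all positive $N$ up to roughly $2^{2^{n/2}}$ \cite{ETW}.
That leaves a gap between $n/2$ and $n$ in the top exponent.

We raise the exponent to $n$. For every $n\geq 3$, we give a terminal Fano
$n$-fold with complement index exactly $s_{n-1}-2$, which exceeds
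$2^{2^{n-2}}$ (Theorem \ref{fano}). So Moraga's bound would be optimal
for terminal varieties, up to a shift of 2 in the dimension and
a constant factor. The example has an anticanonical divisor, but
that divisor is not lc at one point, and its multiples do not move
for a very long time.

For every $n\geq 4$, we also give an isolated terminal singularity
and a terminal flipping contraction with complement index exactly
$(2s_{n-3}-3)(s_{n-3}-1)$ (Theorems \ref{local} and \ref{flip}).
In particular, the theorems of Reid and Koll\'ar--Mori fail
in dimension 4, even if one asks only for an lc anticanonical divisor.

Finally, we compare the optimal local bounds without assuming any conjecture.
The largest complement index of a klt singularity of dimension $n$
is at most that of a canonical singularity of dimension $n+2$
(Corollary \ref{same}). So the two classes have the same rate of growth.
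We do not prove Moraga's upper bound. For terminal varieties,
the optimality of the exponent $n$ therefore remains conditional on it
or its local analog.

\section{Background}

We work over the complex numbers, with the terminology of \cite{Kollarsings}.
The Sylvester numbers $2,3,7,43,1807,\ldots$ are given by $s_0=2$
and $s_m=s_0\cdots s_{m-1}+1$. They satisfy
\begin{equation}
\label{sylvester}
\sum_{i=0}^{m-1}\frac{1}{s_i}=1-\frac{1}{s_m-1}.
\end{equation}
Since $s_2-2=5$ and $s_{m+1}-2\geq (s_m-2)^2$, we have
$s_m-2>2^{2^{m-1}}$ for $m\geq 2$.

An $N$-complement of $X$ is the same thing as a divisor $D\in|-NK_X|$
for which $(X,\frac{1}{N}D)$ is lc. The lc property can be checked
on a finite cover that is \'etale in codimension 1
\cite[Corollary 2.43]{Kollarsings}. The log canonical threshold
at the origin of $\xi_1^{e_1}+\cdots+\xi_k^{e_k}$ on $A^k$
is $\min(1,\sum 1/e_i)$ \cite[Example 8.15]{Kollarpairs}.

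Let an automorphism of finite order fix a point of a smooth variety,
with eigenvalues $e^{2\pi i\theta_j}$ on the tangent space,
where $0\leq\theta_j<1$. Its {\it age} there is $\sum\theta_j$.
The age is an integer if the determinant is 1. It is positive if
the variety is irreducible and the automorphism is not the identity.
By the Reid--Tai criterion, the quotient of a smooth variety
by a finite group is canonical if every nontrivial element has age
at least 1 at all its fixed points. It is terminal if all those ages are
greater than 1 \cite[section 4.11]{Reid}. In both cases the action
is free in codimension 1. By taking slices, the same criterion applies
to a geometric quotient by $G_m$ with finite stabilizers;
the direction of the orbit contributes 0 to the age.

For quotients of singular hypersurfaces, we use a standard form of the
Newton polyhedron method. Compare \cite[section 4]{Reid} and
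\cite[Proposition 2.9]{IP}; Totaro applied the latter to hypersurfaces
with Sylvester exponents \cite[section 2]{Totaro}. We include the proof
of the case we need.

\begin{lemma}
\label{newton}
Let $H\subset A^k$, $k\geq 4$, be defined by
$F=\xi_1^{e_1}+\cdots+\xi_k^{e_k}$. For a vector $v$ with nonnegative
real entries, put
$$v(F)=\min_i e_iv_i,\qquad A(v)=v_1+\cdots+v_k-v(F).$$
\begin{enumerate}
\item Let $\mu_r$ act diagonally with weights $b_1,\ldots,b_k$ prime to $r$,
so that $F$ is an eigenfunction. Let
$\Lambda=\Z^k+\Z\cdot\frac{1}{r}(b_1,\ldots,b_k)$.
Suppose that $A(v)>1$ for every nonzero $v\in\Lambda$ with nonnegative
entries, other than the standard basis vectors. Then $H/\mu_r$ is terminal.
\item If $\lambda\geq 0$ and $A(v)\geq\lambda v_j$ for all
$v\in\Z_{\geq 0}^k$, then $(H,\lambda\dv(\xi_j))$ is lc.
\item Let $v\in\Z_{>0}^k$ be primitive, and suppose that the minimum
defining $v(F)$ is attained at least twice. Then there is a divisor $E$
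over $0\in H$ with log discrepancy $A(v)$ and with $\ord_E(\xi_i)=v_i$
for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r=1$ in parts (2) and (3), and write $Z=H/\mu_r$.
Subdivide the positive orthant into cones that are unimodular
for $\Lambda$. In part (3), choose the subdivision so that $v$ spans a ray.
This gives a toric resolution $\pi\colon T\to A^k/\mu_r$.
Write $D_v$ for the divisor of the ray with primitive generator $v$.
Every sum of some of the monomials of $F$ defines a smooth (possibly empty)
hypersurface in the torus. So the birational transform $Z'$ of $Z$
is smooth and transverse to all the torus orbits in $T$.

The $r$th power of the form $d\xi_1\wedge\cdots\wedge d\xi_k/F$
is $\mu_r$-invariant, and it vanishes to order $r(A(v)-1)$ along $D_v$.
The group acts freely outside the origin. Taking residues gives
$$K_{Z'}=\pi^*K_Z+\sum_v(A(v)-1)\,D_v|_{Z'},$$
where $\sum D_v|_{Z'}$ is reduced with simple normal crossings.
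If $v$ is a standard basis vector, then each component of $D_v|_{Z'}$
meets the open orbit of $D_v$, where $\pi$ is an isomorphism.
Such a component is not exceptional, and (1) follows.
The function $\xi_j$ has order $v_j$ along each component of $D_v|_{Z'}$,
which gives (2). In (3), the $v$-initial form of $F$ is not a monomial,
so it has a zero in the torus. Hence $D_v$ meets $Z'$, and any component
of the intersection will serve as $E$.
\end{proof}

\section{Terminal Fano varieties}

\begin{theorem}
\label{fano}
Let $n\geq 3$, $u=s_{n-1}-1$, and $d=u(2u-1)$. There is a hypersurface
$X$ of degree $d$ in
$$\P^{n+1}(d/s_0,\ldots,d/s_{n-2},\,u,\,u-1,\,1)$$
which is a Fano variety with terminal cyclic quotient singularities,
and which has an $N$-complement if and only if $N\geq u-1$. Thus
$$c(X)=s_{n-1}-2>2^{2^{n-2}}.$$
\end{theorem}

Call the coordinates $x_0,\ldots,x_{n-2},y,z,t$. The equation of $X$ is
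$$0=x_0^2+x_1^3+\cdots+x_{n-2}^{s_{n-2}}+y^{2u-1}+z^{2u+1}t+t^d.$$
Each monomial has degree $d$, since $(2u+1)(u-1)+1=d$.

These weights are due to Esser, Totaro, and Wang, who conjectured that
the general hypersurface of degree $d$ is the terminal Fano $n$-fold
of smallest volume \cite{ETW}. The general hypersurface has complement
index 1, because its section $t=0$ is quasi-smooth. Our equation omits
the monomial $yz^{2u}$. The section $t=0$ then becomes very singular
at one point, while $z^{2u+1}t$ keeps $X$ quasi-smooth there.
Totaro used a hyperplane section with this kind of singularity to compute
global log canonical thresholds \cite[proof of Theorem 6.1]{Totaro}.

In dimension 3, we get a member of the well-known family
$X_{66}\subset\P^4(33,22,6,5,1)$, with complement index 5.
In dimension 4, we get
$$X_{3486}\subset\P^5(1743,1162,498,42,41,1),$$
with complement index 41. In dimensions 5 and 6, the complement indices
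are 1805 and 3263441.

\begin{question}
Is the complement index of a terminal Fano $n$-fold at most a constant
times $s_{n-1}$? Are there terminal Fano $n$-folds with $H^0(X,-NK_X)=0$
for all positive $N$ up to $2^{2^{n-o(n)}}$?
\end{question}

Our examples say nothing about the second question, since they have
$h^0(X,-K_X)=1$.

\begin{proof}
(Theorem \ref{fano})
Let $S=X\cap\{t=0\}$, and let $\widehat{S}\subset\widehat{X}$ be the affine
cones. The partial derivatives of the equation vanish together only
at the origin. So $X$ is quasi-smooth, and it has cyclic quotient
singularities. The cone $\widehat{S}$ is defined by
$$g:=x_0^2+\cdots+x_{n-2}^{s_{n-2}}+y^{2u-1}=0$$
in the space with coordinates $x_0,\ldots,x_{n-2},y,z$.
It is irreducible, and it is smooth outside the $z$-axis.
Let $p\in X$ be the point given by that axis.
By (\ref{sylvester}), the weights of $x_0,\ldots,x_{n-2},y,z$ add up to
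$$d-d/u+u+(u-1)=d.$$

We first show that $X$ is terminal. Let $\zeta\neq 1$ in $G_m$ fix
a point $q$ of $\widehat{X}-0$. Since $t$ has weight 1,
the point $q$ lies in $\widehat{S}$.

Suppose that $q$ is not on the $z$-axis. Then $\widehat{S}$ is smooth at $q$,
and $\zeta$ acts on $T_q\widehat{S}$ with determinant $\zeta^{d-d}=1$.
The action of $\zeta$ on $\widehat{S}$ is not trivial, because $y$ and $z$
have coprime weights. So $T_q\widehat{S}$ contributes a positive integer
to the age of $\zeta$. The normal direction has weight 1 and contributes
a further positive amount. Hence the age is greater than 1.

At $p$, set $z=1$. The equation becomes $t(1+t^{d-1})=-g$,
and so $x_0,\ldots,x_{n-2},y$ are local coordinates on the orbifold chart.
The group of this chart is $\mu_{u-1}$. Since $2u-1\equiv 1\pmod{u-1}$,
its weights are
$$(u/s_0,\ldots,u/s_{n-2},\,1).$$
The first $n-1$ weights are prime to $u-1$, and their sum is $u-1$
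by (\ref{sylvester}). So they contribute a positive integer to the age
of $\zeta$, and again the last weight contributes a positive amount.
By the Reid--Tai criterion, $X$ is terminal.

In particular, $G_m$ acts freely in codimension 1 on $\widehat{X}-0$.
Adjunction therefore gives $-K_X=O_X(1)\sim S$, and $X$ is Fano.
Since $\widehat{X}$ is normal, $H^0(X,-NK_X)$ is the degree $N$ part
of its coordinate ring.

In the chart at $p$, the function $t$ is a unit times $g$.
At every other point, $S$ is smooth in the orbifold charts. Therefore
$$\lambda:=\lct(X,S)=1-\frac{1}{u}+\frac{1}{2u-1}.$$
As $u\geq 6$, we have $5/6<\lambda<1$.

Every variable other than $t$ has weight at least $u-1$.
So for $0<N<u-1$, the only member of $|-NK_X|$ is $NS$.
The pair $(X,S)$ is not lc, and hence $X$ has no $N$-complement.

Now let $N\geq u-1$. Write $N=k(u-1)+e$ with $k\geq 1$ and $0\leq e<u-1$.
Let $T=X\cap\{z=0\}$. This is a hypersurface of Fermat type,
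so it is quasi-smooth and $(X,T)$ is lc. The section $z^kt^e$
of $-NK_X$ gives the boundary
$$B=\frac{k}{N}\,T+\frac{e}{N\lambda}\,(\lambda S).$$
Here $k/N\leq 1/5$ and $e/N<1/2$, so $k/N+e/(N\lamb{})<1$,
where $\lamb{}=\lambda>5/6$.
Thus $B$ is a convex combination of the lc boundaries $0$, $T$,
and $\lambda S$. It is an $N$-complement.
\end{proof}

\section{Isolated terminal singularities}
\label{sectlocal}

\begin{theorem}
\label{local}
For each $n\geq 4$, there is an isolated terminal singularity $Z$
of dimension $n$ with
$$c(Z)=(2s_{n-3}-3)(s_{n-3}-1).$$
It is the quotient of an isolated hypersurface singularity by a cyclic
group of prime order.
\end{theorem}

To define $Z$, let $m=n-3$, $u=s_m-1$, $c=u(2u-1)$, and $d=c(2u+1)$.
Note that $d\leq c^2$. The polynomial
$$f=x_0^{s_0}+\cdots+x_{m-1}^{s_{m-1}}+y^{2u-1}+z^{2u+1}$$
is homogeneous of degree $d$ for the weights
$$a=(d/s_0,\ldots,d/s_{m-1},\,u(2u+1),\,c).$$
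The smallest weight is $c$. By (\ref{sylvester}), the sum of the weights is
$$d-(4u^2-1)+4u^2=d+1.$$
Choose a prime number $r>2c^3$, and put $\alpha=r+2u+1$ and
$\beta=2r-2u-1$. Let $H\subset A^{n+1}$ be the hypersurface
$$F:=f+t^{\alpha}+w^{\beta}=0.$$
Let $\mu_r$ act with weights $a$ on $(x_0,\ldots,x_{m-1},y,z)$ and with
weights $(c,-c)$ on $(t,w)$. Every monomial of $F$ has weight $d$ modulo $r$.
We define $Z$ to be the germ of $H/\mu_r$ at the origin.

The hypersurface $f=0$ is a cone with no nonconstant functions of low
degree. The two extra variables make the quotient terminal because their
weights are opposite, as in the terminal quotient singularities
of dimension 3 \cite{MS}. Choosing those weights to be $\pm c$,
with $r$ much larger, prevents them from supplying a complement
of small index.

In dimension 4, one can take
$$Z=\{x_0^2+y^3+z^5+t^{438}+w^{861}=0\}\Big/
\tfrac{1}{433}(15,10,6,6,-6),$$
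which has complement index 6. In dimensions 5 and 6, we get complement
indices 66 and 3486.

\begin{proof}
(Theorem \ref{local})
All the weights are prime to $r$. So $\mu_r$ acts freely outside the origin,
and $Z$ is an isolated singularity.

To show that $Z$ is terminal, we check the hypothesis of
Lemma \ref{newton}(1). Write $v=(v',v_t,v_w)$, where $v'$ consists
of the entries for the variables of $f$, and let $|v'|$ be the sum
of those entries. The reciprocals of the exponents of $f$ add up
to $1+1/d$. So $|v'|\geq(1+1/d)\,v'(f)$. If every entry of $v$ is positive,
it follows that $|v'|>v'(f)\geq v(F)$, and hence
\begin{equation}
\label{pair}
A(v)>v_t+v_w.
\end{equation}
For every $v\in\Lambda$, the sum $v_t+v_w$ is an integer.
So (\ref{pair}) gives $A(v)>1$ when all entries are positive.
If some entry of $v\in\Lambda$ is zero, then $v\in\Z^{n+1}$,
because the weights are prime to $r$. In that case $v(F)=0$,
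and $A(v)$ is the sum of the entries. This is at least 2 unless $v$
is zero or a standard basis vector. So $Z$ is terminal.

The canonical sheaf of $H$ is generated by a residue form of weight
$(d+1)+c-c-d=1$. Therefore, the members of $|-NK_Z|$ correspond
to the divisors on $H$ of germs of functions $G$ of weight $N$ modulo $r$.

Let $0<N<c$. Apply Lemma \ref{newton}(3) to
$$v=(2c\cdot a,\,1,\,1).$$
Since $\alpha,\beta\geq r>2cd$, we have $v(F)=2cd$, and this minimum
is attained by every monomial of $f$. So we obtain a divisor $E$
over $0\in H$ with log discrepancy
$$A(v)=2c(d+1)+2-2cd=2c+2.$$
We claim that every monomial of weight $N$ modulo $r$ has order
greater than $2c^2-2$ along $E$. A monomial that involves a variable
of $f$ has order at least $2c^2$. Any other monomial has the form $t^iw^j$,
with $c(i-j)\equiv N\pmod r$. If $i+j\leq 2c^2-2$, then
$$|c(i-j)-N|<2c^3<r,$$
and so $c(i-j)=N$. That is impossible for $0<N<c$, which proves the claim.
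Thus every $G$ of weight $N$ satisfies
$$\ord_E(G)>2c^2-2=(c-1)(2c+2)\geq N\cdot A(v).$$
So $(H,\frac{1}{N}\dv(G))$ is not lc, and $Z$ has no $N$-complement.

It remains to give a $c$-complement. The function $z$ has weight $c$.
For any $v$ with nonnegative entries, we have
\begin{align*}
|v'|-\frac{v_z}{c}
&\geq\bigg(\sum_{i=0}^{m-1}\frac{1}{s_i}+\frac{1}{2u-1}
+\frac{1-1/c}{2u+1}\bigg)v(F)\\
&=\bigg(1+\frac{1}{d}-\frac{1}{c(2u+1)}\bigg)v(F)\\
&=v(F).
\end{align*}
So $A(v)\geq v_z/c$. By Lemma \ref{newton}(2), the pair
$(H,\frac{1}{c}\dv(z))$ is lc. Hence $c(Z)=c$.
\end{proof}

\section{Terminal flipping contractions}

By a {\it flipping contraction} we mean a small projective birational
morphism $W\to W_0$ of normal varieties, not an isomorphism,
such that $-K_W$ is ample over $W_0$. Complements are taken
over a neighborhood of a given point of $W_0$.

\begin{theorem}
\label{flip}
For each $n\geq 4$, there is a flipping contraction $W\to W_0$,
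with $W$ terminal of dimension $n$, whose exceptional locus maps
to a point $o$. The complement index of $W$ over $o$
is $(2s_{n-3}-3)(s_{n-3}-1)$.
\end{theorem}

Keep the notation of section \ref{sectlocal}. Add a variable $q$,
and let $G_m$ act on $A^{n+2}$ with weights $a$ on the variables of $f$
and with weights $(r,\,c-r,\,-c)$ on $(q,t,w)$. The equation
$$f+q^{\alpha-c}t^{\alpha}+q^{2c}w^{\beta}=0$$
is homogeneous of degree $d$, since $\alpha c=rc+d$ and $\beta c=2rc-d$.
Let $\widehat{H}$ be the hypersurface it defines, with coordinate ring
$\bigoplus_{k\in\Z}P_k$. We set $W=\Proj\bigoplus_{k\geq 0}P_k$ and
$W_0=\Spec P_0$, and we let $o$ be the image of the origin.

\begin{proof}
(Theorem \ref{flip})
The hypersurface $\widehat{H}$ is smooth wherever some variable of $f$
is nonzero. The rest of $\widehat{H}$ has dimension 2,
and so $\widehat{H}$ is normal. The variety $W$ is the geometric quotient
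of the open subset where some variable of positive weight is nonzero.
An orbit in that subset is closed in $\widehat{H}$ if $(t,w)\neq(0,0)$,
and otherwise its closure contains the origin. So $W\to W_0$
is an isomorphism over $W_0-o$. The fiber over $o$ is the hypersurface
$f=0$ in $\P(a,r)$, which has dimension $n-2$. Thus the morphism is small.

The chart $q\neq 0$ of $W$ is $H/\mu_r$, which is terminal
by Theorem \ref{local}. Consider a point with $q=0$, fixed by some
$\zeta\neq 1$ in $G_m$. It projects to a nonzero point of the cone
$V=\{f=0\}\subset A^{m+2}$. Each entry of $a$ divides $d$,
so $\zeta^d=1$. Since $\alpha-c$ and $2c$ are at least 2,
the tangent space to $\widehat{H}$ is the sum of the tangent space to $V$
and the three directions $q,t,w$. Those three weights add up to zero,
and $\zeta^r\neq 1$. So they contribute a positive integer to the age
of $\zeta$. The entries of $a$ have no common factor,
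because they divide $d$ and add up to $d+1$. So $\zeta$ acts nontrivially
on $V$, and the tangent space to $V$ makes a positive contribution too.
Hence $W$ is terminal.

The sum of all the weights is $d+1$. By adjunction, $-K_W=O_W(1)$,
which is ample over $W_0$. The singular point of the chart $q\neq 0$
lies over $o$. So Theorem \ref{local} shows that there is no $N$-complement
for $N<c$. Finally, $z$ is a section of $-cK_W$.
The pair $(W,\frac{1}{c}\dv(z))$ is lc on the chart $q\neq 0$,
by the proof of that theorem. At the other points, $\widehat{H}$
and its divisor $z=0$ are both smooth. So this is a $c$-complement.
\end{proof}

\section{Canonical singularities and klt singularities}

The two variables of opposite weight can be added to the cone over any
log Fano pair with standard coefficients. In this generality we cannot
smooth the cone by terms like $t^{\alpha}+w^{\beta}$,
and so we obtain only a canonical singularity.

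Let $(Y,\Delta)$ be a projective klt pair with $-(K_Y+\Delta)$ ample
and with standard coefficients, that is, coefficients of the form $1-1/k$.
An $N$-complement of $(Y,\Delta)$ is a $\Q$-divisor $B\geq\Delta$ with $(Y,B)$
lc and $N(K_Y+B)\sim 0$. Write $c(Y,\Delta)$ for the least such $N$.

\begin{theorem}
\label{compare}
For every such pair $(Y,\Delta)$ of dimension $m\geq 1$, there is
a canonical singularity $Z$ of dimension $m+3$ with $c(Z)\geq c(Y,\Delta)$.
\end{theorem}

\begin{corollary}
\label{same}
Let $c_{\rm can}(n)$ and $c_{\rm klt}(n)$ be the largest complement indices
of canonical and klt singularities of dimension $n$. For $n\geq 2$,
$$c_{\rm can}(n)\leq c_{\rm klt}(n)\leq c_{\rm can}(n+2).$$
\end{corollary}

\begin{proof}
(Theorem \ref{compare})
Let $c=c(Y,\Delta)$ and $L=-(K_Y+\Delta)$. Put
$$R=\bigoplus_{k\geq 0}H^0(Y,\lfloor kL\rfloor),\qquad V=\Spec R.$$
We use the following standard facts about this orbifold cone
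\cite{KollarSeifert}, \cite[sections 3.1 and 9.3]{Kollarsings}.
The variety $V$ is klt, and its canonical sheaf is generated by a form
of weight 1. In particular, $V$ is canonical. The valuation given
by the grading is $\ord_E$, where $E\cong Y$ is the exceptional divisor
of a plt blow-up of the vertex. This divisor has log discrepancy 1,
and the different on $E$ is $\Delta$.

For $0<N<c$, let $I_N=\bigoplus_{k\geq N}R_k$. We claim that
$\lct(V,I_N)<1/N$. Otherwise, a general linear combination $h$
of generators of $I_N$ makes $(V,\frac{1}{N}\dv(h))$ lc near the vertex.
Then $\ord_E(h)\leq N$, so the part $g$ of $h$ in degree $N$ is not zero.
View $g$ as a rational function on $Y$. By adjunction to $E$, the boundary
$$B=\Delta+\frac{1}{N}(\dv(g)+NL)$$
is lc on $Y$. Since $N(K_Y+B)=\dv(g)$, this is an $N$-complement
of $(Y,\Delta)$, a contradiction.

We can therefore choose a positive integer $\ell$ such that
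$$\lct(V,I_N)+\frac{2}{\ell}<\frac{1}{N}\qquad\text{for all }0<N<c.$$
Choose a prime $r>c\ell$. Let $\mu_r$ act on $V$ through the grading,
and on $A^2$, with coordinates $t,w$, by weights $(c,-c)$.
Let $Z$ be the germ of $(V\times A^2)/\mu_r$ at the origin.

To see that $Z$ is canonical, take a $\mu_r$-equivariant resolution
$\widetilde{V}\to V$. At a fixed point of a nontrivial element
of $\mu_r$ on $\widetilde{V}\times A^2$, the directions $t$ and $w$
contribute 1 to the age. So $(\widetilde{V}\times A^2)/\mu_r$ is canonical.
Its relative canonical divisor over $Z$ is effective, because $V$
is canonical and both quotient maps are \'etale in codimension 1.
Hence $Z$ is canonical.

Let $0<N<c$. A member of $|-NK_Z|$ is defined by a function $G$
on $V\times A^2$ of weight $N$ modulo $r$. We claim that $G$ lies
in the ideal $J=I_N+(t,w)^{\ell}$. If not, then $G$ has a term $gt^iw^j$
with $g\in R_e$, $0\leq e<N$, and $i+j<\ell$. The integer $e-N+c(i-j)$
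is a multiple of $r$, and its absolute value is less than $c\ell$.
So it is zero. That is impossible, since $0<N-e<c$.

Let $D$ be a divisor over $V$ that computes $\lct(V,I_N)$, with log
discrepancy $A_D$, and let $b=\ord_D(I_N)$. Consider the monomial valuation
on $V\times A^2$ with weight $\ell$ on $D$ and weight $b$ on each
of $t$ and $w$. It has log discrepancy $\ell A_D+2b$, and its value on $J$
is $\ell b$. So the log canonical threshold of $G$ at the origin is at most
$$\frac{\ell A_D+2b}{\ell b}=\lct(V,I_N)+\frac{2}{\ell}<\frac{1}{N}.$$
Thus $Z$ has no $N$-complement.
\end{proof}

\begin{proof}
(Corollary \ref{same})
The first inequality is clear. Let $x\in X$ be a klt singularity
of dimension $n$. It has a plt blow-up, whose exceptional divisor $Y$
with its different $\Delta$ is a klt log Fano pair of dimension $n-1$
with standard coefficients \cite[Lemma 1]{Xu}. Every $N$-complement
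of $(Y,\Delta)$ extends to an $N$-complement of $X$ near $x$
\cite[Proposition 6.2]{PS}. So $c(X)\leq c(Y,\Delta)$,
and this is at most $c_{\rm can}(n+2)$ by Theorem \ref{compare}.
\end{proof}

\end{document}
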